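\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,enumerate,fullpage}

\def\IR{\mathbb R}
\def\IN{\mathbb N}
\def\ZF{\mathbf{ZF}}
\def\AC{\mathbf{AC}}
\def\ACD{\mathbf{AC}_{\IN}}
\def\ACDF{\mathbf{AC}_{\IN}^{fin}}
\def\ACI{\mathbf{AC}^{fin(I)}}
\def\TI{\mathbf{T}_{\IN}^{fin(I)}}
\def\UI{\mathbf{Uwo}_{\IN}^{fin(I)}}
\def\cF{\mathcal F}
\def\cG{\mathcal G}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Eberlein spaces and the mass of a filter]{Eberlein spaces, weak forms of choice and the mass of a filter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E25; Secondary 54B10, 54D30, 46B26}
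\keywords{Axiom of Choice, compactness, filters, Eberlein spaces, uniform Eberlein spaces}

\begin{abstract}
Morillon proved in $\ZF$ that a closed subset of $[0,1]^I$ is compact if it is bounded in $\ell^1(I)$
and countable unions of finite subsets of $I$ are countable, or if it is contained in $c_0(I)$ and the
countable axiom of choice holds. We give short proofs of both results, and of the effective form of the
first one, from a single elementary lemma on filters. We also show that no choice is needed for the
sequential compactness of Eberlein spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Our base theory is $\ZF$, and every use of the Axiom of Choice $\AC$ will be stated. A topological space
is {\em compact} if each set of closed subsets with the finite intersection property ({\em FIP}) has a
common point. It is {\em closely compact} if some mapping, called a {\em witness}, selects a common point
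for each such set. Since Tychonov's theorem implies $\AC$ (Kelley \cite{Kel}), one may ask how much
choice is needed for the compactness of a given closed subset of a cube. A basic example is
$$B_1(I):=\Big\{x \in [-1,1]^I : \; \sum_{i \in I}|x_i| \le 1\Big\},$$
which is homeomorphic to the closed unit ball of $\ell^2(I)$ in its weak topology.

The weak compactness of Hilbert balls was derived from Dependent Choices by Delhomm\'e and Morillon
\cite{De-Mo}, and then from the countable axiom of choice $\ACD$ by Fremlin \cite[566P]{Fr} and Morillon
\cite{Mo-cc}. In \cite[Theorem~2 and Corollary~1]{Mo}, Morillon found the exact hypotheses for $B_1(I)$.
This ball is compact if and only if countable products of finite subsets of $I$ are compact; it is
closely compact if and only if the non-empty finite subsets of $I$ have a choice function; and it is
always sequentially compact, with a definable witness. She also proved that $\ACD$ implies the
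compactness of all Eberlein spaces \cite[Corollary~4]{Mo}. (See \cite{Mo-jsl} for the journal version;
our statement numbers and comparisons refer to the preprint \cite{Mo}.) Her proofs, the only ones we
know, first treat powers of the one-point compactification of $I$, then spaces of finite subsets of $I$
and their countable products. The results are carried over to $[0,1]^I$ by the dyadic representation of
\cite[Lemma~1.1]{BRW}.

We shall prove the same theorems without these auxiliary spaces (see Theorem~\ref{theo:ball} in
Section~\ref{sec:ball} and Theorem~\ref{theo:eberlein} in Section~\ref{sec:eberlein}). Given a filter on
$B_1(I)$, we refine it by making the finite sums $\sum_{i \in T}|x_i|$ as small as possible. After this
single step, all coordinates tend to $0$ except those in an explicit countable union of finite sets
(Lemma~\ref{lem:mass}), and the remaining ones are treated as in the Hilbert cube
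(Lemma~\ref{lem:cluster}). These two lemmas are the whole proof of compactness for $B_1(I)$. For an
Eberlein space, the same step is repeated countably many times. Sequential compactness has a direct proof
(Lemma~\ref{lem:seq}) which applies in $\ZF$ to all Eberlein spaces; this answers Question~3 of \cite{Mo}.

The closest precedent for Lemma~\ref{lem:mass} is the proof of \cite[Theorem~1]{Mo-cc}. There, Morillon
adds to a filter the balls of nearly least radius among those meeting all its members, and then uses
$\ACD$ to choose finite covers by small sets. We borrow the idea of minimizing, but apply it to finite
partial sums. We then read the relevant coordinates off the refined filter, so that no covers have to be
chosen. Other borrowed arguments are credited where they occur.

Section~\ref{sec:prelim} lists the axioms and the spaces, and Section~\ref{sec:tools} contains the three
lemmas. They are applied to $B_1(I)$ in Section~\ref{sec:ball}, and to Eberlein spaces in
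Section~\ref{sec:eberlein}.

\section{Axioms and spaces} \label{sec:prelim}
\subsection{Some consequences of $\AC$}
We keep the notation of \cite{Mo}; a general reference is \cite{Ho-Ru}. A set is {\em countable} if it
has an {\em enumeration}, that is, a finite or infinite sequence listing its elements without repetition.
Finite sets carry the discrete topology. Let $I$ be a set.
\begin{quote}
$\ACD$: {\em Every sequence of non-empty sets has a choice function.}

$\ACDF$: {\em Every sequence of non-empty finite sets has a choice function.}

$\ACI$: {\em The set of non-empty finite subsets of $I$ has a choice function.}

$\TI$: {\em The product of any sequence of finite subsets of $I$ is compact.}

$\UI$: {\em The union of any sequence of finite subsets of $I$ is countable (equivalently,
well-orderable).}
\end{quote}

The following facts are known (see \cite{Mo}, \cite{Ke-Ta}).

\begin{proposition} \label{prop:axioms}
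Each of $\ACI$, $\ACDF$ and $\TI$ implies $\UI$. In the first case, an enumeration of the union is
definable from the sequence and the choice function.
\end{proposition}
\begin{proof}
Let $(F_n)_{n \in \IN}$ be a sequence of finite subsets of $I$. It suffices to enumerate all the $F_n$
simultaneously, since we can then concatenate and delete repetitions. With $\ACI$, exhaust each $F_n$ by
applying the choice function repeatedly. With $\ACDF$, choose from the finite set of enumerations of each
$F_n$. With $\TI$, we may assume that $I$ has an element $a$ and, enlarging the $F_n$, that $a$ lies in
all of them. In the compact space $\prod_{n} F_n^{|F_n|}$, consider for each $n$ the closed set of points
whose $n$-th block enumerates $F_n$. These sets have the FIP (fill the other blocks with $a$), and a
common point gives the required enumerations.
\end{proof}

\subsection{Eberlein spaces}
Subsets of $\IR^I$ carry the product topology. We write $c_0(I)$ for the set of $x \in \IR^I$ such that
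$\{i \in I : |x_i| \ge \varepsilon\}$ is finite for every $\varepsilon>0$. The ball $B_1(I)$ is contained
in $c_0(I)$. It is closed, being defined by the inequalities $\sum_{i \in T}|x_i| \le 1$ for finite
$T \subseteq I$.

\begin{definition}
A space is {\em Eberlein} ({\em resp.} {\em uniform Eberlein}) if, for some set $I$, it is homeomorphic
to a closed subset of $[0,1]^I$ contained in $c_0(I)$ ({\em resp.} in $B_1(I)$).
\end{definition}

\begin{definition}
A {\em witness of sequential compactness} on a space $X$ sends each sequence $(x^n)_{n \in \IN}$ of $X$
to a pair $(A,x)$, where $A \subseteq \IN$ is infinite and $(x^n)_{n \in A}$ converges to $x \in X$.
\end{definition}

\section{Filters and sequences (in $\ZF$)} \label{sec:tools}
A {\em filter} on a set $X$ means a proper filter of the lattice of all subsets of $X$. If $X$ is a
topological space, a {\em cluster point} of the filter is a point lying in the closure of each of its
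members. A set of closed subsets with the FIP generates a filter, and any cluster point of this filter is
a common point of these subsets. So $X$ is compact if every filter on $X$ has a cluster point, and a rule
producing such a point is a witness of closed compactness.

\begin{notation}
For $g : X \to \IR$ and $t \in \IR$, we write $[g<t]$ for $\{x \in X : g(x)<t\}$, and similarly
$[g \ge t]$. If $f=(f_i)_{i \in I}$ is a family of real functions on $X$ and $T \subseteq I$ is finite,
we put $f_T:=\sum_{i \in T}f_i$.
\end{notation}

\subsection{The mass of a filter}
\begin{definition}
Let $\cF$ be a filter on $X$, and let $f=(f_i)_{i \in I}$ be a family of non-negative real functions on
$X$. The {\em $f$-mass} of $\cF$ is
$$m:=\sup\{t \in \IR : \; [f_T \ge t] \in \cF \text{ for some finite } T \subseteq I\} \in [0,+\infty].$$
\end{definition}

\begin{lemma} \label{lem:mass}
Assume that the $f$-mass $m$ of $\cF$ is finite.
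\begin{enumerate}[(i)]
\item Together with $\cF$, the sets $[f_T<m+\delta]$, for $T \subseteq I$ finite and $\delta>0$, generate
a filter. We denote it by $\cF[f]$.
\item For every $\varepsilon>0$, we have $[f_i<\varepsilon] \in \cF[f]$ for all but finitely many
$i \in I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Each set $[f_T<m+\delta]$ meets every member of $\cF$, because its complement is not in $\cF$. These
sets decrease when $T$ increases and $\delta$ decreases, so the intersection of any two of them contains
a third.

(ii) Take a finite set $T$ with $[f_T \ge m-\varepsilon/2] \in \cF$. For every $i \notin T$,
$$[f_i<\varepsilon] \;\supseteq\; [f_T \ge m-\varepsilon/2] \cap [f_{T \cup \{i\}}<m+\varepsilon/2],$$
and the right-hand side belongs to $\cF[f]$.
\end{proof}

\subsection{Filters vanishing at infinity}
\begin{definition}
A filter $\cG$ on a subset of $[-1,1]^I$ {\em vanishes at infinity} if, for every integer $n \ge 1$, the
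following set is finite:
$$J_n(\cG):=\{i \in I : \; [\,|x_i|<1/n\,] \notin \cG\}.$$
\end{definition}

\begin{lemma} \label{lem:cluster}
Let $K$ be a closed subset of $[-1,1]^I$, and let $\cG$ be a filter on $K$ which vanishes at infinity.
Then $\UI$ implies that $\cG$ has a cluster point in $K$. Under $\ACI$, such a point is definable from
$\cG$ and a choice function for the non-empty finite subsets of $I$.
\end{lemma}
\begin{proof}
Let $J:=\bigcup_{n \ge 1}J_n(\cG)$. For $i \notin J$, the coordinate $x_i$ tends to $a_i:=0$ along $\cG$.
Using $\UI$, enumerate $J$ as $i_0,i_1,\dots$ and put $\cG_0:=\cG$. Given $\cG_k$ and $i=i_k$, let
$$a_i:=\sup\{t \in \IR : \; [x_i \ge t] \in \cG_k\} \in [-1,1].$$
The sets $[x_i<a_i+\delta]$, $\delta>0$, form a chain and their complements are not in $\cG_k$, so they
generate with $\cG_k$ a filter $\cG_{k+1}$. This filter also contains the sets $[x_i \ge a_i-\delta]$, so
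$x_i$ tends to $a_i$ along it. The union of the $\cG_k$ is therefore a filter which contains $\cG$ and
converges to $a=(a_i)_{i \in I}$ in $[-1,1]^I$. Hence $a$ lies in the closure of every member of $\cG$,
and in particular in $K$.

The point $a$ depends only on $\cG$ and on the enumeration of $J$, so the last assertion follows from
Proposition~\ref{prop:axioms}.
\end{proof}

\begin{remark} \label{rem:cube}
This recursion is the classical one for well-ordered products (compare \cite{Loeb}). Applied to an
arbitrary filter with $J:=I:=\IN$, it shows in $\ZF$ that $[-1,1]^{\IN}$ is compact.
\end{remark}

\subsection{Sequences in $c_0(I)$}
The union of the supports of a sequence in $c_0(I)$ need not be countable in $\ZF$. But if we view the
sequence as a matrix, then the set of its distinct columns is always countable.

\begin{lemma} \label{lem:seq}
Let $K$ be a closed subset of $[-1,1]^I$ contained in $c_0(I)$. Then $K$ has a witness of sequential
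compactness, definable from $K$ and $I$.
\end{lemma}
\begin{proof}
Let $(x^n)_{n \in \IN}$ be a sequence of $K$. For $i \in I$, consider the column
$c(i):=(x^n_i)_{n \in \IN} \in [-1,1]^{\IN}$. Every column belongs to one of the finite sets
$$C_k:=\{0\} \cup \{c(i) : \; i \in I \text{ and } |x^n_i| \ge 2^{-k} \text{ for some } n \le k\}
\qquad (k \in \IN).$$
List each $C_k$ in lexicographic order and concatenate these lists. This gives a sequence
$(c^p)_{p \in \IN}$ of $[-1,1]^{\IN}$ in which every column occurs.

We finish with the usual diagonal argument. Put $A_0:=\IN$. Given the infinite set $A_p$, let
$l_p:=\liminf_{n \in A_p}c^p_n$ and $A_{p+1}:=\{q_0<q_1<\cdots\}$, where $q_k$ is the least $q \in A_p$
above $q_0,\dots,q_{k-1}$ with $|c^p_q-l_p|<2^{-k}$. Let $A:=\{n_0<n_1<\cdots\}$, where $n_p$ is the
least element of $A_p$ above $n_0,\dots,n_{p-1}$. Each $A \setminus A_p$ is finite, so every column
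converges along $A$. Thus $(x^n)_{n \in A}$ converges, and its limit is in the closed set $K$.
\end{proof}

\section{Finite subsets of $I$ and the ball $B_1(I)$} \label{sec:ball}
\subsection{The main theorem}
\begin{theorem}[{\cite[Theorem~2]{Mo}}] \label{theo:ball}
For every set $I$:
\begin{enumerate}[(i)]
\item $B_1(I)$ is closely compact if and only if $\ACI$ holds. A witness and a choice function for the
non-empty finite subsets of $I$ are each definable from the other and $I$.
\item Each of $\TI$ and $\UI$ implies that $B_1(I)$ is compact.
\item $B_1(I)$ has a witness of sequential compactness definable from $I$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $f_i(x):=|x_i|$. Every filter $\cF$ on $B_1(I)$ has $f$-mass at most $1$, so $\cF[f]$ vanishes at
infinity by Lemma~\ref{lem:mass}. A cluster point of $\cF[f]$ is a cluster point of $\cF$, and $\cF[f]$
is definable from $\cF$. So Lemma~\ref{lem:cluster} and Proposition~\ref{prop:axioms} give (ii) and the
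``if'' part of (i).

Conversely, let $(e_i)_{i \in I}$ be the unit vectors. For every non-empty finite $T \subseteq I$, a
witness selects a point of the closed set $\{e_i : i \in T\}$, hence an element of $T$. Finally, (iii) is
a case of Lemma~\ref{lem:seq}.
\end{proof}

\subsection{Converse and applications}
For completeness, we derive the consequences drawn in \cite{Mo}.

\begin{corollary} \label{cor:equiv}
For every set $I$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\UI$;
\item $\TI$;
\item $B_1(I)$ is compact;
\item every closed subset of $[0,1]^I$ which is bounded in $\ell^1(I)$ is compact.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) $\Rightarrow$ (ii). Given finite sets $F_n \subseteq I$, an injection of $\bigcup_n F_n$ into
$[-1,1]$ identifies $\prod_n F_n$ with a closed subset of $[-1,1]^{\IN}$; apply Remark~\ref{rem:cube}.

(ii) $\Rightarrow$ (iii) is in Theorem~\ref{theo:ball}, and (iii) $\Rightarrow$ (iv) follows by scaling.

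(iv) $\Rightarrow$ (i). We follow \cite[Corollary~1]{Mo}, where the idea is attributed to \cite{Fo-Mo}.
Let $(F_n)_{n \in \IN}$ be finite subsets of $I$, which we may assume disjoint. Let $Z_n$ be the closed
set of those $x \in B_1(I) \cap [0,1]^I$ which map $F_n$ onto $\{2^{-n-1-k} : 1 \le k \le |F_n|\}$.
Finitely many such bijections, extended by $0$, form a point of $B_1(I)$, so the $Z_n$ have the FIP. A
common point enumerates all the $F_n$ simultaneously.
\end{proof}

\begin{corollary} \label{cor:hilbert}
\begin{enumerate}[(i)]
\item $\ACDF$ holds if and only if all uniform Eberlein spaces are compact, if and only if the closed
unit ball of every $\ell^2(I)$ is weakly compact.
\item If $I$ can be linearly ordered, as $\IR$ can, then $B_1(I)$ and the closed unit ball of $\ell^2(I)$
with its weak topology are closely compact.
\end{enumerate}
\end{corollary}
\begin{proof}
On the closed unit ball of $\ell^2(I)$, the weak topology is the product topology, since finitely
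supported vectors are norm dense in $\ell^2(I)$. So $x \mapsto (x_i|x_i|)_{i \in I}$ is a homeomorphism
from this ball onto $B_1(I)$. Now (i) follows from Corollary~\ref{cor:equiv}, because $\ACDF$ holds
exactly when $\UI$ holds for all $I$. For (ii), apply Theorem~\ref{theo:ball} to the choice function
$T \mapsto \min T$.
\end{proof}

\begin{remark}
The abstract and introduction of \cite{Mo} speak of countable choice for (finite) subsets of $I$, whereas
the results proved there assume $\TI$ or $\ACD$, as ours do. The literal weaker reading is not enough.
Keremedis and Tachtsis \cite{Ke-Ta} showed, for $\ZF$ without Regularity, that countable choice for
finite subsets of $I$ does not imply $\TI$.

The following permutation model covers arbitrary subsets as well. Its set of atoms is a disjoint union
$I=\bigcup_n A_n$ with $|A_n|=n+1$, its group consists of the permutations preserving each $A_n$, and its
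supports are the sets $E \subseteq I$ with $\sup_n|E \cap A_n|<+\infty$. Every support misses two points
of some $A_n$, so $I$ is not well-orderable. Given a sequence of non-empty subsets of $I$ with support
$E$, add to $E$ one point of each non-empty $A_n \setminus E$. The resulting support is well-orderable
and meets every term, so the sequence has a choice function. The Jech--Sochor theorem
\cite[Theorem~6.1]{Jech} yields a set $I$ with these properties in a model of $\ZF$. There $\UI$ fails,
and $B_1(I) \cap [0,1]^I$ is not compact by the proof of Corollary~\ref{cor:equiv}.
\end{remark}

\section{$\ACD$ and closed subsets of the cube contained in $c_0(I)$} \label{sec:eberlein}
\begin{theorem}[{see \cite[Corollary~4]{Mo}}] \label{theo:eberlein}
\begin{enumerate}[(i)]
\item In $\ZF$, every Eberlein space has a witness of sequential compactness.
\item Under $\ACD$, every Eberlein space is compact.
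\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) follows from Lemma~\ref{lem:seq}. For (ii), let $K \subseteq c_0(I)$ be closed in $[0,1]^I$. For
$n \ge 1$, define a family $f^n=(f^n_i)_{i \in I}$ of continuous functions on $K$ by
$$f^n_i(x):=\max\Big(x_i-\frac{1}{2n},\,0\Big).$$

We first check that every filter on $K$ has finite $f^n$-mass, adapting an argument from the proof of
\cite[Theorem~3]{Mo}. Suppose that some filter has infinite $f^n$-mass. Using $\ACD$, choose finite sets
$T_k \subseteq I$ ($k \in \IN$) such that the closed sets $Z_k:=[f^n_{T_k} \ge k]$ belong to this filter.
Using $\ACD$ again, choose points $x^k \in Z_0 \cap \dots \cap Z_k$. By Lemma~\ref{lem:seq}, a
subsequence converges to some $x \in K$, and $x$ lies in every $Z_k$. Hence
$\sum_{i \in I}f^n_i(x)=+\infty$. This is impossible: as $x \in c_0(I)$, only finitely many terms of the
sum are non-zero.

Now let $\cF_0$ be any filter on $K$. By Lemma~\ref{lem:mass}, we can define an increasing sequence of
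filters by the explicit recursion
$$\cF_n:=\cF_{n-1}[f^n] \qquad (n \ge 1),$$
and $\cF_n$ contains the set $[f^n_i<\frac{1}{2n}]=[\,|x_i|<\frac1n\,]$ for all but finitely many $i$.
So the filter $\bigcup_n \cF_n$ vanishes at infinity. Since $\ACD$ implies $\UI$
(Proposition~\ref{prop:axioms}), Lemma~\ref{lem:cluster} gives a cluster point of this filter, hence of
$\cF_0$.
\end{proof}

\begin{question}
The compactness of all Eberlein spaces follows from $\ACD$ and implies $\ACDF$
(Corollary~\ref{cor:hilbert}). Is it equivalent to one of the weak forms of $\AC$ listed in \cite{Ho-Ru}?
\end{question}

\end{document}
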